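\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remarks}[Lemma]{Remarks}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}\newcommand{\cR}{\mathcal R}\newcommand{\cJ}{\mathcal J}
\newcommand{\fD}{\mathfrak D}\newcommand{\fR}{\mathfrak R}\newcommand{\fc}{\mathfrak c}
\newcommand{\bA}{\mathbb A}\newcommand{\bP}{\mathbb P}\newcommand{\bZ}{\mathbb Z}\newcommand{\bQ}{\mathbb Q}
\newcommand{\kk}{\Bbbk}
\newcommand{\Db}{\Delta^\bot}\newcommand{\tD}{\widetilde\Delta}
\newcommand{\tZ}{\widetilde Z}\newcommand{\tW}{\widetilde{\mathcal W}}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\ev}{ev}

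\title[The transversal discriminant along an arbitrary singular locus]{The transversal discriminant along an arbitrary singular locus. The class and its positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\setcounter{tocdepth}{1}

\begin{abstract}
Let $X$ be a complete intersection whose singular locus $Z$ has pure codimension $k$ in the ambient space, with ordinary transversal type at the generic points. Kazarian, Kerner and N\'emethi computed the class of the divisor where this type degenerates. They assumed that $Z$ is a locally complete intersection and that $X$ is a strictly complete intersection over it, and they asked for an extension to Gorenstein $Z$.

We remove both assumptions. The discriminant and its class formula extend to every Gorenstein $Z$ and, after a canonical modification, to every reduced $Z$. For projective $Z$ the class is always pseudo-effective on this modification. The divisor itself is effective there if one of the multiplicities is at least $2k-1$, and for hypersurfaces with transversal type $A_1$ or with $k\le3$. On a Gorenstein $Z$ itself effectivity can fail.

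As applications we bound the genus, the conductor and the jumps of multiplicity along an arbitrary singular curve.
\end{abstract}
\maketitle\tableofcontents

\section{Introduction}

\subsection{The setup}\label{Sec.Setup}
We work with algebraic schemes over an algebraically closed field $\kk$ of characteristic zero. Let $M$ be a smooth variety. Let $Z\subset M$ be a reduced closed subscheme of pure codimension $k$ and positive dimension, with ideal sheaf $I$. Let $X=X_1\cap\dots\cap X_r$, $r<k$, where the hypersurface $X_j\subset M$ has multiplicity $p_j\ge1$ at every generic point of $Z$, and $\max p_j\ge2$.

Denote by $Z^{lci}$ the open dense set where $Z$ is a locally complete intersection. Near a point of $Z^{lci}$ choose generators $g_1,\dots,g_k$ of $I$. As $I^{p_j}$ has no embedded primes there, a local equation of $X_j$ can be written as $f_j=\sum_{|m|=p_j}a_{j,m}g^m$. Its \emph{leading form} is $F_j=\sum a_{j,m}|_Z\,y^m\in\cO_Z[y_1,\dots,y_k]$. The point is called \emph{ordinary} if at this point $F_1,\dots,F_r$ define a smooth complete intersection of codimension $r$ in $\bP^{k-1}$.

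Our standing assumption is that \emph{the open set $Z^{ord}\subset Z^{lci}$ of ordinary points is dense in $Z$}. The main case is $Z=\Sing(X)$, but $X$ is allowed to have other singularities.

\subsection{The known case}
Let $\cS_N$ be the complete homogeneous symmetric polynomial of degree $N$ in $p_1-1,\dots,p_r-1$, and put
\begin{equation}\label{Eq.Degrees}
d=\Big(\prod_i p_i\Big)\cS_{k-r},\qquad
d_j=\frac{\prod_ip_i}{p_j}\sum_{l=0}^{k-r}(p_j-1)^l\cS_{k-r-l}.
\end{equation}
For a hypersurface of multiplicity $p$ these numbers are $d=p(p-1)^{k-1}$ and $d_1=k(p-1)^{k-1}$.

Let $\fD$ be the classical discriminant of complete intersections. The equation $\fD(F_1,\dots,F_r)=0$ defines an effective Cartier divisor $\Db$ on $Z^{lci}$, the discriminant of the transversal type of \cite{KN}. The main theorem of Kazarian, Kerner and N\'emethi \cite[Theorem 1.1]{KKN} states that $[\Db]=\sum d_j[X_j]-d[\det\cN_{Z/M}]$ in $\Pic(Z)$, under two further hypotheses:
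\begin{enumerate}[i.]
\item $Z=Z^{lci}$;
\item $X$ is a strictly complete intersection over $Z$, that is, its normal cone along $Z$ is a complete intersection at every point.
\end{enumerate}
In \cite[Remarks 1.2.v]{KKN} they pose, for hypersurfaces, the problem of extending the theory to all reduced Gorenstein $Z$. Hypothesis i.\ already fails at a triple point of a generic projection of a surface to $\bP^3$.

\subsection{The class and its positivity}
We drop both hypotheses. The role of $\det\cN_{Z/M}$ is taken by
\[
\cW=\mathcal Ext^k_{\cO_M}(\cO_Z,\cO_M)=\omega_Z\otimes\omega_M^{-1}.
\]
This is a torsion-free sheaf of rank one on $Z$, equal to $\det\cN_{Z/M}$ on $Z^{lci}$. Let $\nu:\tZ\to Z$ be the normalized blowup of $\cW$, so that $\tW=\nu^*\cW/\text{torsion}$ is invertible. If $Z$ is Gorenstein, or a curve, then $\nu$ is the normalization. We write $[X_j]$ also for the pullbacks of this class.

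\begin{Theorem}\label{Thm.Class}
1. If $Z$ is Gorenstein, then $\Db$ extends canonically to a Cartier divisor on $Z$, compatibly with flat families, and
\[
[\Db]=\sum_jd_j[X_j]+d\big(K_M|_Z-[\omega_Z]\big)\in\Pic(Z).
\]
2. For any $Z$, the pullback of $\Db$ from $Z^{lci}$ extends canonically to a Cartier divisor $\tD$ on $\tZ$, and
\[
[\tD]=\sum_jd_j[X_j]-d[\tW]\in\Pic(\tZ).
\]
If $Z$ is Gorenstein, then $\tD=\nu^*\Db$.
\end{Theorem}

This statement is formal: the divisors come from a rational section of the indicated line bundle. The real question is whether this section has poles over $Z\setminus Z^{lci}$, since it is effectivity that turns a class formula into a restriction on $X$. The next two theorems are the main results.

\begin{Theorem}\label{Thm.Numerical}
For each $j$ with $p_j\ge2$, the class
\[
L_j=\sum_{i=1}^r\frac{[X_i]}{p_i}+(k-r)\frac{[X_j]}{p_j}-[\tW]\in\Pic(\tZ)\otimes\bQ
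\]
has non-negative degree on every complete irreducible curve in $\tZ$ that meets $\nu^{-1}(Z^{ord})$. The same holds for $[\tD]$, which is a non-negative combination of these classes. In particular, if $Z$ is projective, then $[\tD]$ is pseudo-effective on every component of $\tZ$.
\end{Theorem}

\begin{Theorem}\label{Thm.Effective}
The divisor $\tD$ is effective in each of the following cases:
\begin{enumerate}[a.]
\item $r$ is arbitrary and $\max p_j\ge 2k-1$;
\item $X$ is a hypersurface, $p=2$, and $k$ is arbitrary;
\item $X$ is a hypersurface, $k\le3$, and $p$ is arbitrary.
\end{enumerate}
\end{Theorem}

\begin{Remarks}
\begin{enumerate}[i.]
\item Neither theorem assumes anything about the singularities of $Z$. It need not be Cohen--Macaulay.
\item Passing to $\tZ$ is necessary even in the Gorenstein case. Proposition \ref{Prop.Fano} gives a hypersurface with $p=2$, singular along a Gorenstein curve, for which $\Db$ is not effective. So, beyond locally complete intersections, the divisor $\Db$ is in general not a subscheme of $Z$.
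\item In the cases of Theorem \ref{Thm.Effective}, suppose $Z$ is projective and $[\tD]$ is numerically trivial. Then $\tD=0$, so every point of $Z^{lci}$ is ordinary. This extends \cite[Remarks 1.2.iii]{KKN}.
\item We do not know whether $\tD$ is always effective. For each $k$, Theorem \ref{Thm.Effective} leaves out finitely many multidegrees. For hypersurfaces these are $3\le p\le 2k-2$ with $k\ge4$. In the omitted cases we have only the numerical statement of Theorem \ref{Thm.Numerical}.
\end{enumerate}
\end{Remarks}

\subsection{The plan of the proof}
The argument has three parts.
\begin{enumerate}[i.]
\item Modulo a large prime, suitable powers and divided powers of the $f_j$ define Frobenius-linear endomorphisms of $\cW$. Such an endomorphism preserves a coherent sheaf, so it cannot have poles on $\tZ$ (\S\ref{Sec.Frobenius}).
\item At ordinary points some of these endomorphisms are non-zero. Counting zeros along a curve gives Theorem \ref{Thm.Numerical} (\S\ref{Sec.Nonvanishing}, \S\ref{Sec.Proof.Numerical}).
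\item For Theorem \ref{Thm.Effective} their vanishing order must be compared with that of $\fD$. We do this by an interpolation determinant taken at two points (\S\ref{Sec.Effective}).
\end{enumerate}
Section \ref{Sec.Examples} contains the examples and the bounds for singular curves.

\subsection{History}
\begin{enumerate}[i.]
\item For surfaces in $\bP^3$ with ordinary singularities the degree of the discriminant is the classical number of pinch points, see \cite{Piene}. For hypersurfaces with $p=2$ and $\dim Z=1$, de Jong \cite{dJ} defined the virtual number of $D_\infty$ points, which can be negative. Its total was computed in \cite{dJdJ}; for Gorenstein curves this is the degree of the class in Theorem \ref{Thm.Class}. The subscheme $\Db$ is studied in \cite{KN}, \cite{KKN} and \cite{Svoray}.
\item Theorem \ref{Thm.Numerical} is a relative of Kawamata's subadjunction \cite{Kawamata}. For a hypersurface with $p\ge k$, the components of $Z$ are log canonical centers of $(M,\frac kpX)$. For $p<k$ this pair is not log canonical at any point of $X$. When $X$ is the cone over a projective hypersurface, effectivity bounds the degree in which the singular points impose independent conditions. Bounds of that kind were obtained by Hodge theory in \cite{DS} and \cite{MP}.
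\item Several of our tools have known models. The action of $I^{[q]}:I$ on $\omega_Z$ underlies Fedder's criterion \cite{Fedder} and Schwede's $F$-adjunction \cite{Schwede}. The polynomial $\Theta$ of \S\ref{Sec.Divided} occurs in the criterion for quasi-$F$-splitting \cite{KTY}. Lemma \ref{Lem.Nonvanishing} adapts a differentiation argument of Bhatt and Singh \cite{BS}. Section \ref{Sec.Effective} is modelled on the relation between resultants and transfinite diameter \cite{DR} and on the inequality between multiplicities and log canonical thresholds \cite{dFEM}. Proposition \ref{Prop.Cells} is a non-archimedean analogue, in several variables, of Bean's inequality for binary forms \cite{Bean}.
\end{enumerate}

\section{Preparations}

\subsection{The classical discriminant and a related resultant}\label{Sec.Resultants}
The tuples $F=(F_1,\dots,F_r)$ that do not define a smooth complete intersection of codimension $r$ form an irreducible hypersurface. Its reduced equation $\fD$ satisfies
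\begin{equation}\label{Eq.Homogeneity}
\fD(u_1F_1\circ T,\dots,u_rF_r\circ T)=(\det T)^d\prod_ju_j^{d_j}\cdot\fD(F)
\end{equation}
for scalars $u_j$ and $T\in GL_k$, see \cite[Theorem 1.3]{Benoist} and \cite[\S3.2]{KKN}. From \eqref{Eq.Homogeneity} and \eqref{Eq.Degrees} we get
\begin{equation}\label{Eq.Weights}
\sum_jp_jd_j=kd,\qquad p_jd_j\ge d,\qquad p_jd_j=d\ \text{ if }p_j=1.
\end{equation}

Let $\Sigma\subset\bA^n$ be an integral Cohen--Macaulay subscheme of codimension $k$, homogeneous for positive weights $e_1,\dots,e_n$. Consider tuples $P=(P_1,\dots,P_n)$ of forms in $y_1,\dots,y_k$, with $\deg P_i=e_i$. The pairs $(P,[y])$ with $P(y)\in\Sigma$ form an irreducible variety fibred over $\bP^{k-1}$. Its dimension is one less than that of the space of tuples. Let $\fR_\Sigma$ be an equation of its pushforward cycle in that space. Then
\[
\fR_\Sigma(P\circ T)=(\det T)^{d_\Sigma}\fR_\Sigma(P)
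\]
for some integer $d_\Sigma$. In the two cases we use, $d_\Sigma>0$. Hence $\fR_\Sigma$ is a power of an irreducible polynomial, and it vanishes exactly when $P(y)\in\Sigma$ for some $y\ne0$.

The first case is $\Sigma=\{0\}\subset\bA^k$. It gives the usual resultant, with $d_\Sigma=\prod e_i$.

In the second case all $p_j\ge2$ and $P=(F,G)$, where $G$ is an $r\times(k-1)$ matrix whose $j$-th row consists of forms of degree $p_j-1$. We take $\Sigma=\{F=0,\ \operatorname{rank}G<r\}$, which is Cohen--Macaulay by \cite{EN}. Let $\fD'(F)$ be the discriminant of $F|_{y_k=0}$ (the resultant if $r=k-1$). It satisfies \eqref{Eq.Homogeneity} for $GL_{k-1}$, with $d'=(\prod p_i)\cS_{k-r-1}$ in place of $d$.

\begin{Lemma}\label{Lem.Factorization}
In the second case $d_\Sigma=d$, the degree of $\fR_\Sigma$ in $G$ is $(k-1)d'$, and, up to a non-zero constant,
\[
\fR_\Sigma\big(F,(\partial_iF_j)_{i<k}\big)=\fD(F)\,\fD'(F).
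\]
\end{Lemma}
\begin{proof}
Let the coefficients of $F_j$ be general binary forms of degree $p_j\sigma$, and those of the $j$-th row of $G$ general binary forms of degree $(p_j-1)\sigma+\sigma'$. Then $\fR_\Sigma$ becomes a binary form of degree $kd_\Sigma\sigma+(\deg_G\fR_\Sigma)\sigma'$. This degree counts the points of $\bP^1\times\bP^{k-1}$ where $P(y)\in\Sigma$.

Let $s,h$ be the hyperplane classes of the two factors. By the Thom--Porteous formula \cite[\S14.4]{Fulton}, the count is the product of $\prod_jp_j(h+\sigma s)$ and the complete symmetric polynomial of degree $k-r$ in the classes $(p_j-1)(h+\sigma s)+\sigma's$. Since $\sum_j\partial\cS_N/\partial p_j=(N+r-1)\cS_{N-1}$, this equals $kd\sigma+(k-1)d'\sigma'$. The first two claims follow.

Suppose $F(y)=0$ and $(\partial_iF_j(y))_{i<k}$ has rank less than $r$, with $y\neq0$. If $y_k=0$, then $\fD'(F)=0$. Otherwise Euler's relation gives $\fD(F)=0$. So the left hand side is a constant times $\fD^m\fD'^{m'}$. Rescaling $y_k$ gives $d=md$. Rescaling $y_1,\dots,y_{k-1}$ together gives $d+d'=md+m'd'$. Thus $m=m'=1$.
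\end{proof}

\subsection{The construction of the divisors}
\begin{proof}[Proof of Theorem \ref{Thm.Class}]
On $Z^{lci}$, generators $g$ of $I$ give a basis $e_g=(g_1\wedge\dots\wedge g_k)^{-1}$ of $\cW$. If $g=Tg'$, then $e_{g'}=(\det T)e_g$ and the new leading forms are $F_j\circ T$. By \eqref{Eq.Homogeneity} the expression
\[
\fD(F)\cdot e_g^{-d}\otimes\bigotimes_jf_j^{-d_j}
\]
depends neither on $g$ nor on the local equations $f_j$. It is therefore a section of $\cW^{-d}\otimes\cO(\sum d_jX_j)$ over $Z^{lci}$, and it is non-zero at all generic points.

If $Z$ is Gorenstein, this is an invertible rational section of a line bundle on $Z$, and we define $\Db$ as its divisor. In general it is an invertible rational section of $\tW^{-d}\otimes\nu^*\cO(\sum d_jX_j)$, and we define $\tD$ as its divisor. Both formulas and the equality $\tD=\nu^*\Db$ follow.

Compatibility with families means the following. Let $\mathcal Z\subset\mathcal X\subset M\times S$, where $S$ is a smooth curve and $\mathcal Z$ is flat over $S$ with Gorenstein fibres. Suppose the total spaces and all the fibres satisfy \S\ref{Sec.Setup} with the same $p_j$. Then $\Db(\mathcal X)|_{Z_s}=\Db(X_s)$ for $s\in S$. Indeed, $\cW$ commutes with restriction to fibres in a flat Cohen--Macaulay family, and the two sections agree on the dense set $Z_s^{lci}$.
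\end{proof}

\subsection{Test curves and reduction modulo a prime}\label{Sec.Test}
A \emph{test curve} is a smooth connected curve $B$ with a morphism $\varphi:B\to\tZ$, such that the image $\xi\in Z$ of its generic point lies in $Z^{ord}$. Put $K=\kk(B)$. A \emph{frame} is a basis $y_1,\dots,y_k$ of $(I/I^2)_\xi\otimes K$. It gives a rational section $e_y$ of $\varphi^*\tW$.

Fix a point $b\in B$, with valuation $v$, and local equations $f_j$ at $\nu\varphi(b)$. In a given frame the leading forms become $F_j\in K[y]$, with $\fD(F)\ne0$. Choose $\lambda\in K^*$ such that $\lambda e_y$ generates $\varphi^*\tW$ at $b$. Then
\begin{equation}\label{Eq.Order}
\ord_b\varphi^*\tD=d\cdot v(\lambda)+v(\fD(F)).
\end{equation}
As $\tZ$ is normal, $\tD$ is effective if and only if all these numbers are non-negative.

Any finite collection of such data is defined over a finitely generated subring $A\subset\kk$, which we may take smooth over $\bZ$. A \emph{reduction} is the fibre over a closed point in a sufficiently small dense open subset of $\Spec A$. We keep the same letters for the reduced objects. The residue field is denoted by $\kappa$ and its characteristic by $q$. We assume $q>k$, and $q$ takes arbitrarily large values.

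By generic flatness, reductions preserve smoothness, regular sequences, non-zero-divisors on given modules, and the divisors of finitely many given functions on $B$. By smoothness of $A$, each reduction lifts to the ring $W_2(\kappa)$ of Witt vectors of length two. The constants in our estimates never depend on the reduction.

\subsection{Divided powers}\label{Sec.Divided}
For a power $Q$ of $q$ we write $y^{[Q]}=(y_1^Q,\dots,y_k^Q)$, and $I^{[Q]}$ for the Frobenius power of $I$.

Let $F=\sum a_my^m$ be a form of degree $p\ge2$ with indeterminate coefficients. For $N=N'+qN''$ with $0\le N',N''<q$, put
\begin{equation}\label{Eq.Divided}
\Theta(F)=\frac{F^q-\sum(a_my^m)^q}{q},\qquad F^{[N]}=\frac{q^{N''}}{N!}F^{N'}\Theta(F)^{N''}\in\bZ_{(q)}[a,y].
\end{equation}
After specializing the coefficients to a field $K$ of characteristic $q$, the following identities hold in $K[y]/y^{[q]}$:
\begin{equation}\label{Eq.Rules}
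\begin{aligned}
F\cdot F^{[N-1]}&=NF^{[N]},&\qquad \partial_iF^{[N]}&=F^{[N-1]}\partial_iF,\\
(uF)^{[N]}&=u^NF^{[N]},& (F\circ T)^{[N]}&=F^{[N]}\circ T.
\end{aligned}
\end{equation}
Indeed, $F^{[N]}=F^N/N!$ in the torsion-free ring $\bZ_{(q)}[a,y]/y^{[q]}$, which gives the two identities on the left. For $|m|\ge2$ and $m_i>0$ one has $y^{qm}/y_i\in y^{[q]}$. Hence $\partial_i\Theta(F)\equiv F^{q-1}\partial_iF$, which gives the rule for derivatives. Finally, over $\bZ[T]$ the $q$-th power of a linear form lies in $(q)+y^{[q]}$. So $(Ty)^{qm}\in(q^2)+y^{[q]}$, and $\Theta(F)\circ T\equiv\Theta(F\circ T)$ modulo $(q)+y^{[q]}$.

For a linear form we use $F^{[N]}=F^N/N!$, only for $N<q$. Call $N=(N_1,\dots,N_r)$ \emph{admissible} if all $F_j^{[N_j]}$ are defined. Put $F^{[N]}=\prod F_j^{[N_j]}$ and $\|N\|=\sum p_jN_j$.

\section{The proof of Theorem \ref{Thm.Numerical}}

\subsection{The Frobenius estimate}\label{Sec.Frobenius}
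For $U\in K[y]/y^{[Q]}$ let $v(U)$ be the least valuation of a coefficient of $U$ in the monomial basis.

\begin{Proposition}\label{Prop.Frobenius}
Fix a test curve, a point $b$, local equations and a frame. There is a constant $C\ge0$ with the following property. In a reduction, let $U\in K[y]/y^{[Q]}$ be either $\prod F_j^{N_j}$, with $Q$ any power of $q$, or $F^{[N]}$, with $Q=q$ and $N$ admissible. Then
\begin{equation}\label{Eq.Frobenius}
v(U)+(Q-1)v(\lambda)\ge-C\big(k(Q-1)-\|N\|\big).
\end{equation}
\end{Proposition}
\begin{proof}
\textbf{Step 1.} We describe $\cW$ by linkage, in characteristic zero. Let $\Spec R\subset M$ be a small affine neighborhood of $\nu\varphi(b)$. Take $k$ general linear combinations $g_1,\dots,g_k$ of generators of $I$. They form a regular sequence, and they generate $I$ at $\xi$ and at the generic points of $Z$.

Put $\fc=(g):I$. By prime avoidance there is $s\in\fc$ that vanishes at none of these points. Then $s$ is a non-zero-divisor on $R/I$ and $IR_s=(g)R_s$. We can write $f_j=\sum_{|m|=p_j}a_{j,m}g^m$ with $a_{j,m}\in R_s$.

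The test curve gives a homomorphism $\ev:R_s\to K$ that kills $I$ and maps $R$ into $\cO_{B,b}$. One has
\[
\cW=\operatorname{Hom}(R/I,R/(g))\cdot e_g=(\fc/(g))\cdot e_g .
\]
So in the frame given by $g$ we may take $\lambda=\ev(c_0)$ for some $c_0\in\fc$. We now pass to a reduction of all these data, and let $\fc$ denote the colon ideal there. It still contains $s$ and $c_0$.

\textbf{Step 2.} Put $\pi=g_1\cdots g_k$. Suppose $h\in R$ and $H\in R_s$ satisfy $h\equiv H\pi^{Q-1}$ modulo $g^{[Q]}R_s$. We claim that
\begin{equation}\label{Eq.Claim}
v(\ev H)+(Q-1)v(\lambda)\ge0.
\end{equation}
We have $Ih\subset I^{[Q]}R_s$. The Frobenius map of $R$ is flat, so $s$ is a non-zero-divisor on $R/I^{[Q]}$. Therefore $Ih\subset I^{[Q]}$, and $Ihc^Q\subset g^{[Q]}$ for every $c\in\fc$. For a regular sequence,
\[
g^{[Q]}:(g)=g^{[Q]}+(\pi^{Q-1}),\qquad g^{[Q]}:\pi^{Q-1}=(g).
\]
By the first identity $hc^Q\equiv c'\pi^{Q-1}$ modulo $g^{[Q]}$, for some $c'\in R$. By the second, $c'\in\fc$ and $c'\equiv Hc^Q$ modulo $(g)R_s$.

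Choose $c\in\fc$ with $v(\ev c)$ minimal. Then $v(\ev H)+Qv(\ev c)=v(\ev c')\ge v(\ev c)$. Since $v(\lambda)\ge v(\ev c)$, this gives \eqref{Eq.Claim}.

\textbf{Step 3.} We prove \eqref{Eq.Frobenius} in the frame $g$, with $C=0$. Every coefficient of $U$ is the coefficient of $(y_1\cdots y_k)^{Q-1}$ in some $y^nU$, where $|n|=k(Q-1)-\|N\|$. All the other monomials of degree $k(Q-1)$ lie in $y^{[Q]}$. So for ordinary powers it suffices to apply Step 2 to $h=g^n\prod f_j^{N_j}$.

For divided powers we need an element of $R$ that represents $\Theta(F_j)$ when $p_j\ge2$. Let $R_2$ be the lift of $R$ to $W_2(\kappa)$. It is smooth over $W_2(\kappa)$, so it has a lift $\phi$ of the Frobenius map, and $\phi$ extends to $R_2[1/s]$. Define $\theta_j\in R$ by $q\theta_j=f_j^q-\phi(f_j)$. Since $\phi(g_i)\in g_i^q+qR_2$ and $|m|\ge2$,
\[
\phi(a_{j,m}g^m)\in(a_{j,m}g^m)^q+q\,g^{[q]}R_2[1/s].
\]
Hence, modulo $g^{[q]}R_s$, the element $\theta_j$ is the value of $\Theta(\sum a_{j,m}y^m)$ at $y=g$. Define $f_j^{[N_j]}\in R$ by \eqref{Eq.Divided}, with $\theta_j$ in place of $\Theta$. Now apply Step 2 to $h=g^n\prod f_j^{[N_j]}$.

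\textbf{Step 4.} Let $z$ be another frame, with $y=Tz$. By \eqref{Eq.Rules} the element $U$ does not depend on the frame, while $\lambda$ is replaced by $\lambda/\det T$. In $K[y]/y^{[Q]}$ one has
\[
(y_1\cdots y_k)^{Q-1}=(\det T)^{Q-1}(z_1\cdots z_k)^{Q-1}.
\]
A monomial $z^n$ is a combination of monomials in $y$ with coefficients of valuation at least $-C|n|$, where $C$ depends only on $T$. Applying this to $z^nU$ gives \eqref{Eq.Frobenius} in the frame $z$.
\end{proof}

\subsection{Non-vanishing of divided powers}\label{Sec.Nonvanishing}
Put $h_j=j$ if $p_1=\dots=p_j=1$, and $h_j=k-r+j$ otherwise. Thus $h_r=k$.

\begin{Lemma}\label{Lem.Nonvanishing}
Let $F_1,\dots,F_r\in K[y]$ satisfy $\fD(F)\ne0$. In a reduction, let $N$ be the lexicographically largest admissible vector with $F^{[N]}\ne0$ in $K[y]/y^{[q]}$. Then, for a constant $C'$,
\[
\sum_{i\le j}p_iN_i\ge h_j(q-1)-C',\qquad j=1,\dots,r.
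\]
In particular $0\le k(q-1)-\|N\|\le C'$.
\end{Lemma}
\begin{proof}
Fix $j$. Let $J=(F_1,\dots,F_j)$ if these forms are all linear. Otherwise let $J$ be generated by them and by the $j\times j$ minors of their Jacobian matrix. In the second case $J+(F_{j+1},\dots,F_r)$ vanishes only at the origin. So in both cases $J$ has height at least $h_j$. Choose, in characteristic zero, linear forms $\ell_1,\dots,\ell_{k-h_j}$ and a number $C'$ with $(y)^{C'}\subset J+(\ell)$. This inclusion persists in reductions.

Let $u=\prod_{i\le j}F_i^{[N_i]}\ne0$. We claim that $Ju=0$. By maximality of $N$, the product vanishes if one exponent $N_i$, $i\le j$, is raised by one. For degree reasons this is admissible unless $p_i=1$ and $N_i=q-1$, and in that case $F_i^q=0$. So $F_iu=0$ for all $i\le j$, by \eqref{Eq.Rules}. If $p_i\ge2$ for some $i\le j$, differentiate the corresponding vanishing product. This gives a relation
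\[
u\,dF_i+\sum_{l\le j,\ l\ne i}u_l\,dF_l=0 .
\]
Hence $u\,dF_1\wedge\dots\wedge dF_j=0$, which proves the claim.

Take a monomial $\ell^n$ of maximal degree with $\ell^nu\ne0$. As $\ell_i^q=0$, we have $|n|\le(k-h_j)(q-1)$. The non-zero form $\ell^nu$ is killed by $(y)^{C'}$, so its degree exceeds $k(q-1)-C'$. This gives the bound on $\deg u$.
\end{proof}

\subsection{The count of zeros}\label{Sec.Proof.Numerical}
\begin{proof}[Proof of Theorem \ref{Thm.Numerical}]
\textbf{Step 1.} Let $B$ be a projective test curve. Let $x_j$ and $w$ be the degrees of $[X_j]$ and $[\tW]$ on $B$. Number the hypersurfaces so that the ratios $\rho_j=x_j/p_j$ are non-decreasing.

Fix a frame and local equations at $\xi$, with leading forms $F_j\in K[y]$. Local equations at the image of $b\in B$ have leading forms $u_{j,b}F_j$, with $u_{j,b}\in K^*$. With $\lambda_b$ as in \S\ref{Sec.Test},
\[
\sum_bv_b(u_{j,b})=x_j,\qquad\sum_bv_b(\lambda_b)=-w.
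\]
Outside a finite set $B_0$ all these valuations are zero and the coefficients of the $F_j$ are regular.

Pass to a reduction, take $N$ from Lemma \ref{Lem.Nonvanishing}, and let $H$ be a non-zero coefficient of $F^{[N]}$. It is regular outside $B_0$, so $\sum_{b\in B_0}v_b(H)\le0$. For $b\in B_0$, Proposition \ref{Prop.Frobenius} gives
\begin{equation}\label{Eq.Local.Term}
v_b(H)+\sum_jN_jv_b(u_{j,b})+(q-1)v_b(\lambda_b)\ge-O(1).
\end{equation}
Summing over $B_0$, we get $(q-1)w\le\sum_jp_jN_j\rho_j+O(1)$.

\textbf{Step 2.} By summation by parts and Lemma \ref{Lem.Nonvanishing},
\begin{align*}
\sum_jp_jN_j\rho_j&=\|N\|\rho_r-\sum_{j<r}(\rho_{j+1}-\rho_j)\sum_{i\le j}p_iN_i\\
&\le(q-1)\Big(k\rho_r-\sum_{j<r}(\rho_{j+1}-\rho_j)h_j\Big)+O(1).
\end{align*}
The last bracket equals $\sum_i\rho_i+(k-r)\rho_{j_0}$, where $j_0$ is the first index with $p_{j_0}\ge2$. Letting $q\to\infty$ gives
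\[
w\le\sum_i\rho_i+(k-r)\min\{\rho_j:\ p_j\ge2\}.
\]
This is the assertion about the $L_j$. By \eqref{Eq.Weights},
\[
[\tD]=\sum_{p_j\ge2}\frac{p_jd_j-d}{k-r}\,L_j,
\]
and the coefficients are non-negative.

Finally, a divisor on a smooth projective variety is pseudo-effective if it has non-negative degree on the general member of every covering family of curves \cite{BDPP}. Apply this to resolutions of the components of $\tZ$.
\end{proof}

\section{The proof of Theorem \ref{Thm.Effective}}\label{Sec.Effective}

\subsection{Interpolation at two points}
Let $L=\kk((\tau))$, and let $\ord$ denote the order in $\tau$. The order of a vector or a matrix is the least order of its entries. A \emph{cell} is a vector $\psi=(\psi_1,\dots,\psi_k)$ with entries in $\kk[[\tau,u_2,\dots,u_k]][1/\tau]$, such that the matrix
\[
\mathsf M=(\psi,\ \partial\psi/\partial u_2,\ \dots,\ \partial\psi/\partial u_k)
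\]
has non-zero determinant. Put $a=\ord\det\mathsf M$ and $\eta=-\ord\mathsf M^{-1}$. For a form $F\in L[y]$, Euler's relation and the chain rule give $\ord(\nabla F(\psi)\cdot\mathsf M)\ge\ord F(\psi)$. Therefore
\begin{equation}\label{Eq.Gradient}
\ord\nabla F(\psi)\ge\ord F(\psi)-\eta.
\end{equation}

Call $\psi$ \emph{normalized} if $\psi_i\in\kk[[\tau,u]]$ and the $\psi_i$ are linearly independent over $\kk$ modulo $\tau$. Then $\eta$ is the largest order of an elementary divisor of $\mathsf M$, so $0\le\eta\le a$. Any cell can be normalized by an element of $GL_k(L)$: take a basis of the $\kk[[\tau]]$-lattice $(\sum L\psi_i)\cap\kk[[\tau,u]]$.

Let $u'$ be a second set of variables, and let $\cR$ be the discrete valuation ring $\kk[[\tau,u,u']]_{(\tau)}$.

\begin{Lemma}\label{Lem.Interpolation}
Let $\psi$ be normalized. For each $D$ there are $L$-linear maps $\Lambda_n:L[y]_D\to\cR[1/\tau]$, indexed by the exponents $n$ with $|n|=D$, such that $\ord\Lambda_n(P)\ge\ord P(\psi)$ for all $P$, and
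\[
\ord\det\big(\Lambda_n(y^m)\big)=\Big(a-\frac\eta2\Big)\frac{D\dim L[y]_D}{k}+O(D^{k-1}).
\]
\end{Lemma}
\begin{proof}
\textbf{Step 1.} The vector $\psi$ is primitive. Apply the elementary divisor theorem to the vectors $\partial\psi/\partial u_i$ modulo $\psi$. It gives a primitive linear form $h$ over $\kk[[\tau,u]]_{(\tau)}$ with $h(\psi)=0$ and $\min_i\ord h(\partial\psi/\partial u_i)=\eta$. Let $h',\psi'$ be obtained from $h,\psi$ by replacing $u$ with $u'$.

Modulo $\tau$, the entries of $\psi'$ stay linearly independent over the fraction field of $\kk[[u]]$. So $h(\psi')$ is a unit of $\cR$, and likewise $h'(\psi)$. Put $z_1=h'/h'(\psi)$ and $z_2=h/h(\psi')$. Let $z_3,\dots,z_k$ be a basis of the linear forms over $\cR$ that vanish on $\psi$ and $\psi'$. Then $z$ and $y$ differ by an element of $GL_k(\cR)$. So we may compute the determinant on the monomials $z^m$.

\textbf{Step 2.} Put $\Psi=\psi(u+\epsilon)\in\cR[[\epsilon_2,\dots,\epsilon_k]]^k$. The series $z_1(\Psi)$ has constant term $1$, and the other $z_i(\Psi)$ have no constant term. After an invertible $\cR$-linear change of the $\epsilon_i$, the linear part of $z_i(\Psi)$, $i\ge2$, is $c_i\epsilon_i$ plus a combination of $\epsilon_2,\dots,\epsilon_{i-1}$. Here $\ord c_2=\eta$ and $\sum_{i\ge3}\ord c_i=a-\eta$.

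Do the same for $\psi'$, exchanging the indices $1$ and $2$. This gives $\Psi'$, variables $\epsilon'_1,\epsilon'_3,\dots,\epsilon'_k$, and coefficients $c'_i$. Define
\[
\Lambda_n(P)=\begin{cases}
\text{the coefficient of }\prod_{i\ne1}\epsilon_i^{n_i}\text{ in }P(\Psi),&n_2\le n_1,\\
\text{the coefficient of }\prod_{i\ne2}(\epsilon'_i)^{n_i}\text{ in }P(\Psi'),&n_2>n_1.
\end{cases}
\]
The inequality $\ord\Lambda_n(P)\ge\ord P(\psi)$ follows from Taylor's formula.

\textbf{Step 3.} Give $\epsilon_2$ weight $2$ and the other $\epsilon_i$ weight $1$. All terms of $z^m(\Psi)$ have weight at least $D+m_2-m_1$, while $\prod_{i\ne1}\epsilon_i^{n_i}$ has weight $D+n_2-n_1$. So $\Lambda_n(z^m)=0$ whenever $n_2\le n_1$ and $m_2>m_1$. Thus the matrix is block triangular, with two diagonal blocks.

Order the monomials in $\epsilon$ by degree and then lexicographically, with $\epsilon_2>\dots>\epsilon_k$. The smallest term of $z^m(\Psi)$ is $\prod_{i\ne1}(c_i\epsilon_i)^{m_i}$. Hence the first block is triangular, and the same holds for the second. The order of the determinant is therefore
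\[
\eta\sum_{|n|=D}\min(n_1,n_2)+\sum_{n_2\le n_1}\sum_{i\ge3}n_i\ord c_i+\sum_{n_2>n_1}\sum_{i\ge3}n_i\ord c'_i.
\]
For each $i$ one has $\sum_{|n|=D}n_i=\sum_{l\ge1}\dim L[y]_{D-l}=\frac Dk\dim L[y]_D$. Up to $O(D^{k-1})$, each of the two regions contributes half of this sum when $i\ge3$. With the same error, $\sum\min(n_1,n_2)=\sum_{l\ge1}\dim L[y]_{D-2l}$ is also half of it. The formula follows.
\end{proof}

The gain $\eta/2$ comes from the second point. It will pay for the loss in \eqref{Eq.Gradient}.

\subsection{Lower bounds for resultants and discriminants}

\begin{Lemma}\label{Lem.Resultant}
Let $\Sigma$ be as in \S\ref{Sec.Resultants}, with $d_\Sigma>0$. Let $\psi$ be normalized, and let $P$ be a tuple over $L$ with $\ord P_i(\psi)\ge0$ for all $i$. Then
\[
\ord\fR_\Sigma(P)\ge-d_\Sigma(a-\eta/2).
\]
\end{Lemma}
\begin{proof}
\textbf{Step 1.} We may assume $\fR_\Sigma(P)\ne0$. Let $x_1,\dots,x_n$ be the coordinates on $\Sigma$. The graded ring $S=L[y]\otimes_\kk\kk[\Sigma]$ is Cohen--Macaulay of dimension $n$. The elements $Y_i=P_i(y)-x_i$ form a homogeneous system of parameters. So $S$ is a free $L[Y]$-module, with a finite homogeneous basis $\{\beta_l\}$.

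Fix a homogeneous $\kk$-basis of $\kk[\Sigma]$. Together with the monomials in $y$ it gives a \emph{standard basis} of $S_D$. The elements $\beta_lY^m$ of degree $D$ form a second basis. Let $\delta_P(D)$ be the order of the determinant that expresses the second basis through the standard one. Let $E_D$ be the sum of the $y$-degrees of the standard basis elements. It grows like $D^n$, while $\dim S_D=O(D^{n-1})$. We claim that
\begin{equation}\label{Eq.Base.Change}
\delta_P(D)=\frac{E_D}{kd_\Sigma}\ord\fR_\Sigma(P)+O(D^{n-1}).
\end{equation}

The Hilbert series of $S/(Y)$ does not depend on $P$. So for large $D$ the degree $D$ part of the Koszul complex of $Y$ is exact whenever $\fR_\Sigma(P)\ne0$. Consider its determinant in the standard bases \cite[Appendix A]{GKZ}. This is an invertible function of $P$ on $\{\fR_\Sigma\neq0\}$, hence a constant times a power of the irreducible factor of $\fR_\Sigma$. In the second bases the differentials have integer entries, so there the determinant has order zero. Comparing the two, we get for large $D$
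\[
\sum_{J\subset\{1,\dots,n\}}(-1)^{|J|}\,\delta_P\Big(D-\sum_{i\in J}e_i\Big)=\mu_D\ord\fR_\Sigma(P),
\]
with $\mu_D\in\bQ$ independent of $P$. Solutions of the homogeneous recurrence are $O(D^{n-1})$. Hence $\delta_P(D)=\mu'_D\ord\fR_\Sigma(P)+O(D^{n-1})$, with $\mu'_D$ independent of $P$.

Now substitute $\tau y$ for $y$ in $P$ and in the $\beta_l$. This adds $E_D$ to $\delta_P(D)$ and $kd_\Sigma$ to $\ord\fR_\Sigma(P)$. So $kd_\Sigma\mu'_D=E_D+O(D^{n-1})$, which proves \eqref{Eq.Base.Change}.

\textbf{Step 2.} Write $S_D=\bigoplus_{D'}L[y]_{D'}\otimes\kk[\Sigma]_{D-D'}$. Tensor the maps of Lemma \ref{Lem.Interpolation} with the coordinate functionals of $\kk[\Sigma]$. We get $\dim S_D$ linear maps on $S_D$. Their determinant on the standard basis has order $(a-\eta/2)E_D/k+O(D^{n-1})$.

Since $\ord P_i(\psi)\ge0$, the orders of their values on the elements $\beta_lY^m$ are bounded below, uniformly in $D$. Taking the determinant on the second basis gives
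\[
\delta_P(D)+(a-\eta/2)E_D/k\ge-O(D^{n-1}).
\]
Insert \eqref{Eq.Base.Change}, divide by $E_D$, and let $D\to\infty$.
\end{proof}

Put $\Phi=\prod_jF_j^{d_j}$. By \eqref{Eq.Weights} this is a form of degree $kd$.

\begin{Proposition}\label{Prop.Cells}
Suppose that all $p_j\ge2$ and $\max p_j\ge2k-1$, or that $(r,k,p)=(1,3,4)$. Then for every tuple $F$ over $L$ with $\fD(F)\neq0$ and every cell $\psi$,
\[
\ord\fD(F)\ge\ord\Phi(\psi)-d\cdot a.
\]
\end{Proposition}
\begin{proof}
By \eqref{Eq.Homogeneity} the inequality is unchanged by $(F,\psi)\mapsto(F\circ T,T^{-1}\psi)$ and by rescaling the $F_j$. So we may assume that $\psi$ is normalized.

\textbf{The first case.} After rescaling the $F_j$, we have to show that $\ord F_j(\psi)\ge0$ for all $j$ implies $\ord\fD(F)\ge-da$.

Replace $F$ by $F+F^0$, where $F^0$ is a general tuple over $\kk$. The hypothesis is preserved. The order of a polynomial over $L$ at a general $\kk$-point is the least order of its coefficients. As polynomials in $F^0$, the constant term of $\fD(F+F^0)$ is $\fD(F)$, and the top degree part of $\fD'(F+F^0)$ is $\fD'(F^0)$. So the replacement does not increase $\ord\fD$, and it makes $\ord\fD'\le0$.

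By \eqref{Eq.Gradient}, Lemma \ref{Lem.Resultant} applies to $\big(F,\tau^\eta(\partial_iF_j)_{i<k}\big)$. With Lemma \ref{Lem.Factorization} this gives
\[
\ord\fD(F)\ge\ord\big(\fD(F)\fD'(F)\big)\ge-da+\eta\Big(\frac d2-(k-1)d'\Big).
\]
Finally, $d/d'=\cS_{k-r}/\cS_{k-r-1}\ge\max p_j-1\ge2(k-1)$.

\textbf{Plane quartics.} Put $m=\ord F(\psi)$. It suffices to prove $\ord\fD(F)\ge27m-36\eta$. Rescale $F$ to be primitive over $\kk[[\tau]]$. Then $\ord\fD(F)\ge0$, so we may assume $m>\eta$.

The forms over $\kk$ that vanish on $\psi$ modulo $\tau$ define an irreducible subvariety of $\bP^2$ that lies in no line. By \eqref{Eq.Gradient}, the quartic $F\bmod\tau$ is singular along it. So this subvariety is a smooth conic, and $F\bmod\tau$ is the square of its equation.

Write $F=\Gamma^2+\tau^cG$, with $\Gamma,G$ forms over $\kk[[\tau]]$ and $c\ge1$ maximal. The maximum exists because $c\le\ord\fD(F)$. Modulo $\tau$ the form $G$ is not divisible by $\Gamma$, since otherwise completing the square would increase $c$. Hence $\ord G(\psi)=0$. Put $l=\ord\Gamma(\psi)$. As $\ord\nabla\Gamma(\psi)=0$, inequality \eqref{Eq.Gradient} gives $l\le\eta$. There are two possibilities.
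\begin{itemize}
\item If $2l\ne c$, then $m=\min(2l,c)\le2\eta$. So $27m-36\eta\le9m\le9c$.
\item If $2l=c$, then $\ord\nabla F(\psi)=l$, and $m\le l+\eta$ by \eqref{Eq.Gradient}. So $27m-36\eta\le18l=9c$.
\end{itemize}
It remains to see that $\ord\fD(F)\ge9c$. Choose coordinates over $\kk[[\tau]]$ with $\Gamma=y_1y_3-y_2^2$. The cell $(1,u_2,u_2^2+\tau^cu_3)$ is normalized and has $a=\eta=c$. On this cell $\ord\nabla F\ge c$. Up to a constant, $\fD(F)$ is the resultant of $\nabla F$ \cite[Chapter 13]{GKZ}. This resultant has total degree $27$, and $d_\Sigma=27$. Lemma \ref{Lem.Resultant}, applied to $\tau^{-c}\nabla F$, gives $\ord\fD(F)\ge27c/2$.
\end{proof}

\subsection{The end of the proof}
\begin{proof}[Proof of Theorem \ref{Thm.Effective}]
We show that the number \eqref{Eq.Order} is non-negative. Passing to a finite cover of $B$ multiplies it by the ramification index, so we may do this freely.

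\textbf{Step 1.} Let $r=1$, with $p=2$ or $k=p=3$. After a finite cover we can choose a frame in which $F$ is regular at $b$, and its value $F_0$ at $b$ is either smooth or equal to $y_1y_2y_3$. For quadrics take $F=\sum y_i^2$. For plane cubics use the Hesse pencil, whose singular members are triangles.

In each reduction there is $N$ with $F_0^{[N]}\ne0$ and $k(q-1)-pN=O(1)$. This follows from Lemma \ref{Lem.Nonvanishing} if $F_0$ is smooth; for the triangle take $N=q-1$. Then $v(F^{[N]})=0$, and \eqref{Eq.Frobenius} gives $(q-1)v(\lambda)\ge-O(1)$. Hence $v(\lambda)\ge0$. Since also $v(\fD(F))\ge0$, these cases are done.

\textbf{Step 2.} In case a.\ we remove the linear forms. If $p_r=1$, choose a frame with $F_r=y_k$. Estimate \eqref{Eq.Frobenius} for ordinary powers, with $N_r=Q-1$, is then the same estimate for the $r-1$ forms $F_j|_{y_k=0}$ in $k-1$ variables, with the same $\lambda$. The discriminant of these forms equals $\fD(F)$ up to a constant, because it has the same zero set and the same weight $d$. We repeat this until all $p_j\ge2$.

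Below we use only \eqref{Eq.Order} and \eqref{Eq.Frobenius}. So in all the remaining cases we may assume that Proposition \ref{Prop.Cells} applies.

\textbf{Step 3.} Rescale the frame and shrink $B$, so that $B$ is affine, the $F_j$ are regular on $B$, and $b$ is defined by a function $t$. Put $\delta=v(\fD(F))/d\ge0$ and $n=\lceil\delta\rceil$. We claim that on $B\times\bA^k$, after a further shrinking of $B$, the multiplier ideals satisfy
\begin{equation}\label{Eq.Multiplier}
t^n\in\cJ(\Phi^\alpha)\qquad\text{for all }0<\alpha<1/d.
\end{equation}
Take a log resolution $\mathcal P\to B\times\bP^{k-1}$ of the divisor of $t\Phi$. Shrink $B$ so that each component of the resulting normal crossing divisor either lies over $b$ or dominates $B$. For a prime divisor $E$ over $B\times\bP^{k-1}$, with log discrepancy $A_E$, put
\[
\ell(E)=A_E+(\delta-1)\ord_Et-\tfrac1d\ord_E\Phi.
\]

Suppose $E$ lies over $b$. At a general point of $E$ choose formal coordinates $\tau,u_2,\dots,u_k$ with $t=\tau^{\ord_Et}$. The map to $\bP^{k-1}$ is given by a cell $\psi$ with one entry equal to $1$. Computing the Jacobian gives $A_E=\ord_Et+a$. Also $\ord_E\Phi=\ord\Phi(\psi)$ and $\ord\fD(F)=d\delta\ord_Et$. So Proposition \ref{Prop.Cells} says exactly that $\ell(E)\ge0$.

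A component $E$ that dominates $B$ meets some component $E_0$ over $b$. Blow up their intersection, and then repeatedly the intersection of $E$ with the last exceptional divisor. This produces divisors over $b$ with $\ell=\ell(E_0)+i\,\ell(E)$ for all $i\ge1$. Hence $\ell(E)\ge0$ in this case too.

It follows that $A_E+n\ord_Et>\alpha\ord_E\Phi$ for all components $E$. The total space of the pullback of $\cO(-1)$ to $\mathcal P$ is a log resolution of $t\Phi$ on $B\times\bA^k$. Its only additional divisor is the zero section, for which the required inequality reads $k>\alpha kd$. This proves \eqref{Eq.Multiplier}.

\textbf{Step 4.} We use two facts about test ideals on a smooth affine variety. For a fixed rational $\alpha$, the multiplier ideal $\cJ(\Phi^\alpha)$ reduces to the test ideal of $\Phi^\alpha$ in general reductions \cite[Theorem 6.8]{HY}. For all large $Q$, this test ideal is the smallest ideal $\mathfrak b$ with $\Phi^{\lceil\alpha Q\rceil}\in\mathfrak b^{[Q]}$ \cite[\S2]{BMS}.

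So \eqref{Eq.Multiplier} implies $\Phi^{\lceil\alpha Q\rceil}\notin(y_1,\dots,y_k,t^{n+1})^{[Q]}$. In other words, the class $U$ of $\Phi^{\lceil\alpha Q\rceil}$ modulo $y^{[Q]}$ has $v(U)<(n+1)Q$. Now \eqref{Eq.Frobenius} gives
\[
(n+1)Q+(Q-1)v(\lambda)\ge-Ck(1-d\alpha)Q.
\]
Let $Q\to\infty$ and then $\alpha\to1/d$. We obtain $v(\lambda)+n+1\ge0$, and hence $\ord_b\varphi^*\tD\ge-2d$.

This bound holds for every test curve, in particular for covers of $B$ with arbitrarily large ramification at $b$. Therefore $\ord_b\varphi^*\tD\ge0$.
\end{proof}

\section{Examples and applications}\label{Sec.Examples}

\subsection{Examples of equality}
\begin{enumerate}[i.]
\item Let $X=\{x_1x_2x_3=0\}\subset\bA^3$, so that $Z$ is the union of the axes. It is not Gorenstein. On the first axis $F=x_1\cdot y_1y_2$, so $v(\fD(F))=2$. Sections of $\omega_Z$ have simple poles, so $v(\lambda)=-1$. As $d=2$, we get $\tD=0$. Thus Theorem \ref{Thm.Effective} is sharp at points outside $Z^{lci}$.
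\item Let $Z$ be a smooth complete intersection of sections $g_1,\dots,g_k$ of one line bundle. Let $f_j=F_j(g)$, where the $F_j$ have constant coefficients and $\fD(F)\ne0$. Then all the classes $L_j$ vanish. Thus Theorem \ref{Thm.Numerical} is sharp for every multidegree.
\end{enumerate}

\subsection{A Gorenstein curve on which the discriminant is not effective}

\begin{Proposition}\label{Prop.Fano}
For every $k\ge5$ there is a hypersurface $X\subset\bA^{k+1}$ of generic transversal type $A_1$, whose singular locus $Z$ is a Gorenstein curve, such that the Cartier divisor $\Db$ is not effective.
\end{Proposition}
\begin{proof}
It suffices to treat $k=5$, since one can add squares of new variables. Let $M=\kk^7/\kk(1,\dots,1)$, with the coordinates $x_i$ of $\kk^7$ indexed by $\bZ/7$. Let $Z$ be the union of the images of the seven axes, with parameters $t_i$.

The graded ring $\cO_Z\subset\prod\kk[t_i]$ consists of the constants in degree zero, the tuples $(c_it_i)$ with $\sum c_i=0$ in degree one, and everything in higher degrees. For the last assertion restrict $(x_i-x_j)^{n-1}(x_i-x_l)$, with $i,j,l$ distinct. By the residue description of dualizing sheaves, $\omega_Z$ is generated by $(dt_i/t_i^2)_i$. So $Z$ is Gorenstein.

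The triples $\{i,i+1,i+3\}$ are the lines of the Fano plane. Put
\[
f=5\sum_ix_ix_{i+1}x_{i+3}-\sum_{i<j<l}x_ix_jx_l.
\]
Each pair of indices lies in five triples, exactly one of which is a line. Hence $\sum_i\partial f/\partial x_i=0$, and $f$ is a function on $M$.

In the coordinates $t=x_0-x_6$ and $y_i=x_i-x_6$, $1\le i\le5$, we have $f=t\,\Gamma(y)+G(y)$. Here $\Gamma=\partial f/\partial x_0$ and $G$ is a cubic. The Hessian matrix of $\Gamma$ in $x_1,\dots,x_6$ is $5\Pi+\mathrm{Id}-\mathsf J$, where $\Pi$ is the matrix of a perfect matching and all entries of $\mathsf J$ are $1$. Modulo $(1,\dots,1)$ its eigenvalues are $6$ and $-4$. So $\Gamma(y)$ is non-degenerate, and the transversal type is $A_1$.

On this axis $\fD(F)$ is a non-zero multiple of $t^5$, the function $\lambda$ is a non-zero multiple of $t^{-2}$, and $d=2$. So the equation $\lambda^2\fD(F)$ of $\Db$ restricts to $ct$, with $c\ne0$. The cyclic shift of indices preserves $f$, the generator of $\omega_Z$ and the volume form of $M$. Hence the equation of $\Db$ is $(ct_i)_i$, with the same $c$ on all the axes. As $7c\ne0$, it does not lie in the local ring of $Z$ at the origin.

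Finally, add to $f$ a general linear combination of generators of $I^3$. The leading forms do not change, and by Bertini's theorem the new hypersurface is smooth outside $Z$.
\end{proof}

Here $\nu^*\Db$ is the sum of the seven points over the origin, in agreement with Theorem \ref{Thm.Effective}.

\subsection{Bounds along a singular curve}
Let $Z$ be any reduced curve, and let $C\subset Z$ be a complete irreducible component. Let $g$ be the genus of the normalization of $C$, and let $c$ be the degree on this normalization of the conductor of $Z$.

\begin{Corollary}
1. For every $j$ with $p_j\ge2$,
\[
2g-2+c\le\Big(K_M+\sum_i\frac{X_i}{p_i}+(k-r)\frac{X_j}{p_j}\Big)\cdot C.
\]
2. Let $X$ be a hypersurface, with multiplicities $p+m_i$ at some smooth points $o_i$ of $Z$ that lie on $C$. Then
\[
\sum_im_i\le X\cdot C-\frac pk\big(2g-2+c-K_M\cdot C\big).
\]
\end{Corollary}
For smooth $Z$, part 2 is the bound of \cite[\S4.3]{KKN}.
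\begin{proof}
By duality $\omega_Z:\omega_Z=\cO_Z$ and $\omega_Z:\cO_{\tZ}=\omega_{\tZ}$. So the conductor equals $\omega_{\tZ}:\omega_Z$, and the degree of $\tW$ on the normalization of $C$ is $w=2g-2+c-K_M\cdot C$. Part 1 is now Theorem \ref{Thm.Numerical}.

For part 2, include the points $o_i$ in the set $B_0$ of \S\ref{Sec.Proof.Numerical}. In a frame given by generators of $I$ at $o_i$, we have $v(\lambda)=0$, and the leading form vanishes to order at least $m_i$. Hence $v(F^{[N]})\ge Nm_i$ in that frame. After the change of frame in Step 4 of Proposition \ref{Prop.Frobenius}, inequality \eqref{Eq.Local.Term} holds at $o_i$ with $Nm_i-O(1)$ on the right. Summation gives
\[
(q-1)w\le N\Big(X\cdot C-\sum_i m_i\Big)+O(1).
\]
It remains to note that $N/(q-1)\to k/p$ as $q\to\infty$.
\end{proof}

\end{document}
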